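\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\rhob{\widetilde{\rho}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\ZT{\mathcal{Z}_T}

\begin{document}

\title[Monotone velocities in the nonlocal ARZ model]{A short proof of global
regularity for the Aw-Rascle-Zhang model with look-ahead interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76A30, 35L65, 35L60, 35B65.}
\keywords{nonlocal traffic flow, Riemann invariant, global regularity,
critical threshold}

\begin{abstract}
We give a short proof of the theorem of Hamori and Tan that the
Aw-Rascle-Zhang model with a uniform Arrhenius look-ahead factor has global
smooth solutions for subcritical initial data.

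The proof rests on two observations. The model is a local diagonal system once
the downstream mass is treated as an unknown, and subcritical data have
nondecreasing velocity. The gradient bound then follows from the spreading of
vehicle paths, with no phase plane dynamics. We also show that monotonicity of
the initial velocity is the exact threshold in the concave range of the flux.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traffic models with look-ahead interactions}
Macroscopic traffic models describe a density $\rho$ of vehicles moving with a
velocity $u$. In the first-order theory of Lighthill, Whitham and Richards
\cite{LW,Ri}, the velocity is a prescribed decreasing function $U(\rho)$. The
Aw-Rascle-Zhang (ARZ) model \cite{AR,Zh} adds an offset $\psi$ that each vehicle
carries along. Sopasakis and Katsoulakis \cite{SK} introduced a different
correction, an exponential factor that slows drivers down according to the
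traffic ahead.

Hamori and Tan \cite{HT} combined the two effects. When all traffic ahead has
weight one, their model is
\begin{equation}\label{eq:main}
\begin{cases}
 \pa_t\rho+\pa_x(\rho u)=0,\\
 \pa_t\psi+u\pa_x\psi=0,\\
 u=\psi+U(\rho)e^{-\rhob},\qquad
 \rhob(t,x)=\displaystyle\int_x^\infty\rho(t,y)\,dy.
\end{cases}
\end{equation}

\subsection{Critical thresholds}
For $\psi\equiv0$ and linear $U$, Lee and Tan \cite{LT} found a sharp condition
for global regularity, of the form $\rho_0'\le\sigma(\rho_0)$. It was extended to
general fluxes in \cite{HT1}, where $\sigma$ is constructed from a singular
differential equation and is computed for $U=(1-\rho)^J$. For recent results on
shock formation with a finite look-ahead distance, see \cite{CLY}.

The main theorem of \cite{HT} gives global regularity for the full system
\eqref{eq:main} below a second curve $\eta$. The proof there, which is the only
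one we know, follows $(\rho,\pa_x\rho)$ along characteristics. These dynamics
involve $\rhob$, $\pa_x\psi$ and $\pa_x^2\psi$, so they do not close. A mediant
inequality and a comparison principle bound $\pa_x\rho$ from above. A separate
Riccati argument bounds it from below, and a regularity criterion, derived from
energy estimates for the nonlocal system, finishes the proof.

\subsection{A proof through the velocity}
We use the threshold only at time zero. The curve $\sigma$ turns out to be
$-\rho U/U'$ for every admissible $U$, and so the subcritical condition implies
$u_0'\ge0$. Moreover, each of $u,\psi,\rhob$ solves a transport equation without
a source. Hence $u$ stays nondecreasing and vehicle paths spread apart. This
bounds $\rho$ and $\pa_x\psi$, and concavity of the flux then bounds $\pa_xu$.
This argument, Proposition \ref{prop:bound}, replaces the whole phase plane
analysis. The diagonal form also reduces the energy estimates to one estimate
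for a linear scalar equation.

Several ingredients are known. Global regularity of expansive solutions of
diagonal systems is a classical theme, see Lax \cite{Lax} and Hoff \cite{Hoff}.
The cumulative mass is the usual Lagrangian coordinate for the ARZ model
\cite{AKMR}. The equation for $u$ is computed for general weights in the proof of
\cite[Proposition 3.1]{HT}, and that paper uses $(u,\psi)$ in its local theory.
Our contribution is to recognize the threshold as a monotonicity condition on
$u$, which makes the classical mechanism available. We use no result of
\cite{HT,HT1,LT}. Apart from textbook analysis, the only quoted result is the
Kato--Ponce inequality \eqref{eq:KP}.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements. Section \ref{sec:lwp} puts
\eqref{eq:main} in diagonal form and solves it for a short time. Section
\ref{sec:gwp} proves the gradient bound, constructs $\eta$, and deduces the
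theorems. Two standard Sobolev estimates are proved in the Appendix.

\subsection*{Notation}
We fix a real number $k>\frac32$ and put $n=\lceil k\rceil\ge2$. With
$\Lambda=(-\pa_x^2)^{1/2}$ and $s>0$, we use the norm
$\|g\|_{H^s}^2=\|g\|_{L^2}^2+\|\Lambda^sg\|_{L^2}^2$. Since the unknowns need not
decay, we work in the spaces
\[
 Z=\{g\in L^\infty(\R): g'\in H^{k-1}(\R)\},\qquad
 \ZT=C([0,T];Z)\cap C^1([0,T]\times\R),
\]
where $\|g\|_Z=\|g\|_{L^\infty}+\|g'\|_{H^{k-1}}$. By Sobolev embedding, this
norm controls the $C^{1,\alpha}$ norm for some $\alpha>0$. Vectors are measured
in the maximum norm. The \emph{flow} of a field $v(t,x)$ is the solution of
$\pa_t\Phi=v(t,\Phi)$, $\Phi(0,x)=x$. If $v$ and $\pa_xv$ are bounded and
continuous, then $\Phi$ is $C^1$, each $\Phi(t,\cdot)$ is a diffeomorphism of
$\R$, and
\begin{equation}\label{eq:jac}
 \pa_x\Phi(t,x)=\exp\int_0^t\pa_xv(\tau,\Phi(\tau,x))\,d\tau>0.
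\end{equation}

\section{Statement of Main Results}\label{sec:results}

We keep the hypotheses of \cite{HT}. Let $f(\rho)=\rho U(\rho)$ and
$\rho_c,\rho_M\in(0,1]$. Throughout the paper,
\begin{equation}\label{eq:U}
\begin{gathered}
 U(0)=1,\qquad U(1)=0,\qquad U'<0\ \text{ on }(0,1),\\
 f''<0\ \text{ on }[0,\rho_c),\qquad f''>0\ \text{ on }(\rho_c,1),\\
 U\in C^{n+1}([0,\rho_M]),\qquad U^{-1}\in C^{n}([U(\rho_M),1]).
\end{gathered}
\end{equation}
The cases $\rho_M=1$ and $\rho_M<1$ are the two alternatives allowed in
\cite{HT}. The last line forces $U'<0$ on the closed interval $[0,\rho_M]$. We
write
\[
 r=\min\{\rho_c,\rho_M\}.
\]

Given initial data $(\rho_0,u_0)$, let $\rhob_0(x)=\int_x^\infty\rho_0$ and
$\psi_0=u_0-U(\rho_0)e^{-\rhob_0}$. The conditions on the data are:
\begin{enumerate}[label=(A\arabic*)]
 \item $m:=\int_\R\rho_0\,dx<\infty$.
 \item $0\le\rho_0\le\rho_M$ and $0\le u_0\le1$.
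 \item $\rho_0',u_0'\in H^{k-1}(\R)$.
 \item $\psi_0'\ge0$.
 \item $F_0:=\psi_0'/\rho_0$ and $G_0:=F_0'/\rho_0$ are bounded. This includes
 the requirement that $\psi_0'=0$ where $\rho_0=0$.
\end{enumerate}
A \emph{smooth solution} on $[0,T]$ is a triple $\rho,u,\psi\in\ZT$, with
$\rho(t)\in L^1(\R)$, that satisfies \eqref{eq:main} and takes the given data. A
solution is \emph{global} if it is smooth on every $[0,T]$.

To define the threshold, set $C_\eta=e^m\|G_0\|_{L^\infty}$ and
\[
 \mathcal F(\rho,d)=
 \frac{f''(\rho)d^2+\big(2\rho f'(\rho)+f(\rho)\big)d+\rho^2f(\rho)}{\rho f(\rho)},
 \qquad \beta=-\frac{2f'(0)}{f''(0)}=-\frac1{U'(0)}>0,
\]
and consider the singular problem
\begin{equation}\label{eq:eta}
 \eta'=\min\Big\{\mathcal F(\rho,\eta)-\frac{C_\eta\rho^2}{f(\rho)},\
 \frac{3\eta}{\rho}\Big\}\quad(\rho>0),\qquad \eta(0)=0,\quad\eta'(0)=\beta.
\end{equation}
Only densities in $[0,r]$ will occur. As in \cite{HT}, if $\eta$ tends to
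$-\infty$ at some $\rho_*\le r$, it is set equal to $-\infty$ on $[\rho_*,r]$.
Otherwise $\eta(r)$ means the upper limit of $\eta$ at $r$; this also covers
$r=1$, where the equation is singular.

The following is \cite[Theorem 2.4]{HT}.

\begin{theorem}[Global well-posedness]\label{thm:main}
Assume \eqref{eq:U} and \textup{(A1)--(A5)}. Then \eqref{eq:eta} determines a
unique function $\eta:[0,r]\to[-\infty,\infty)$. If
\begin{equation}\label{eq:sub}
 \rho_0(x)\le\rho_c\quad\text{and}\quad\rho_0'(x)\le\eta(\rho_0(x))
 \qquad\text{for all }x\in\R,
\end{equation}
then \eqref{eq:main} has a unique global smooth solution. It satisfies
\textup{(A1)--(A5)} at every time, and
\begin{equation}\label{eq:reg}
 \rho\in C([0,\infty);H^k(\R)),\qquad \pa_xu\in C([0,\infty);H^{k-1}(\R)).
\end{equation}
\end{theorem}

We derive it from a statement that involves no threshold function.

\begin{theorem}[Nondecreasing velocities]\label{thm:mono}
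Assume \eqref{eq:U}, \textup{(A1)--(A3)}, $\rho_0\le\rho_c$ and $u_0'\ge0$. Then
\eqref{eq:main} has a unique global smooth solution. It satisfies \eqref{eq:reg},
and \textup{(A1)--(A3)} hold at every time. Each of \textup{(A4)} and
\textup{(A5)} persists if it holds initially.
\end{theorem}

The converse below is not needed for Theorem \ref{thm:main}. It shows that
nothing is lost by passing to the velocity.

\begin{theorem}[Sharpness]\label{thm:sharp}
Assume \eqref{eq:U}, \textup{(A1)--(A4)} and $\rho_0\le\rho_c$. If $u_0'(x_0)<0$
for some $x_0$, then \eqref{eq:main} has no global smooth solution.
\end{theorem}

\section{Local well-posedness}\label{sec:lwp}

In this section the data satisfy (A1)--(A3).

\subsection{The diagonal system}
Extend $\log(-U')$ from $[0,\rho_M]$ to a bounded $C^n$ function on $\R$. This
extends $U|_{[0,\rho_M]}$ to a $C^{n+1}$ diffeomorphism of $\R$ with $U'<0$, which
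we still call $U$. The choice of extension will not matter, because our global
solutions satisfy $0\le\rho\le r$. For $W=(u,\psi,q)\in\R^3$, define
\[
 R(W)=U^{-1}\big((u-\psi)e^{q}\big),\qquad
 \lambda(W)=u+R\,U'(R)e^{-q}=\psi+f'(R)e^{-q}.
\]
Then $R\in C^{n+1}(\R^3)$ and $\lambda\in C^n(\R^3)$. Denoting partial
derivatives in $W$ by subscripts, we have $R_u=e^q/U'(R)$, and therefore
\begin{equation}\label{eq:lambdau}
 \lambda_u=\frac{f''(R)}{U'(R)}\ge0\qquad\text{whenever }0\le R\le r.
\end{equation}
Consider the local system
\begin{equation}\label{eq:diag}
\begin{cases}
 \pa_tu+\lambda(W)\pa_xu=0,\\
 \pa_t\psi+u\pa_x\psi=0,\\
 \pa_tq+u\pa_xq=0,
\end{cases}
\qquad W(0)=W_0:=(u_0,\psi_0,\rhob_0).
\end{equation}
Since $\rho_0\in L^1\cap L^\infty\subset L^2$, we have
$\rhob_0'=-\rho_0\in H^k$. So $\rho_0,u_0,\rhob_0\in Z$, and $\psi_0\in Z$ by
Lemma \ref{lem:comp}. We denote by $X$ the flow of $\lambda(W)$, and by $Y$ the
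flow of $u$. The curves $Y(\cdot,x)$ are the vehicle paths.

\begin{proposition}[Equivalence]\label{prop:equiv}
Smooth solutions of \eqref{eq:main} on $[0,T]$ correspond one-to-one to solutions
$W\in\ZT^3$ of \eqref{eq:diag}, through $q=\rhob$ and $\rho=R(W)$.
\end{proposition}

\begin{proof}
We make two computations. First, the continuity equation gives
\begin{equation}\label{eq:mass}
 \rho(t,Y)\,\pa_xY=\rho_0,\qquad\text{hence}\qquad
 \int_{Y(t,x)}^\infty\rho(t,y)\,dy=\rhob_0(x).
\end{equation}
So whenever that equation holds, $\rho(t)$ is nonnegative with mass $m$, and
$\rhob$ is the unique solution of $\pa_tq+u\pa_xq=0$ with data $\rhob_0$. Second,
suppose that $\pa_t+u\pa_x$ annihilates $\psi$ and $q$. Applying it to the
relation $u=\psi+U(\rho)e^{-q}$, and adding $\rho U'(\rho)e^{-q}\pa_xu$ to both
sides, we get
\begin{equation}\label{eq:identity}
 \pa_tu+\lambda(W)\pa_xu=U'(\rho)e^{-q}\big(\pa_t\rho+\pa_x(\rho u)\big).
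\end{equation}

Given a smooth solution, these two facts show that $W=(u,\psi,\rhob)$ solves
\eqref{eq:diag}, and $\rhob\in\ZT$ by Lemma \ref{lem:transport}. Conversely, let
$W\in\ZT^3$ solve \eqref{eq:diag}. Then $\rho=R(W)$ has data $\rho_0$, and lies in
$\ZT$ by Lemma \ref{lem:comp}. It solves the continuity equation by
\eqref{eq:identity}, since $U'\neq0$. Finally $q=\rhob$ by \eqref{eq:mass}.
\end{proof}

\subsection{The lifespan}
We solve \eqref{eq:diag} by the usual scheme of a bound in a high norm and a
contraction in a low norm, as in \cite[Chapter 2]{Ma}.

\begin{proposition}[Local existence]\label{prop:local}
Let $K\subset\R^3$ be a product of compact intervals, and let $L>0$. There is
$T=T(K,L)>0$ with the following property. For any data $W_0\in Z^3$ with values
in $K$ and $|W_0'|\le L$, the equations \eqref{eq:diag} have a solution in
$\ZT^3$ with values in $K$. Solutions in this class of regularity are unique on
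any time interval.
\end{proposition}

\begin{proof}
Write the system as $\pa_tW_i+a_i(W)\pa_xW_i=0$, where $a=(\lambda,u,u)$. Let
$A\ge1$ be a Lipschitz constant of $a$ on $K$, and let $T=1/(4AL)$. For
$\mu\ge1$, let $\mathcal S$ be the set of continuous $V:[0,T]\times\R\to K$ with
\[
 |\pa_xV|\le2L,\qquad
 \|\pa_xV(t)\|_{H^{k-1}}\le\mu e^{\mu t}\|W_0'\|_{H^{k-1}}.
\]
It contains $W_0$. It is complete for the uniform distance, because both bounds
survive weak limits.

For $V\in\mathcal S$, let $W$ solve $\pa_tW_i+a_i(V)\pa_xW_i=0$ with data $W_0$.
Each component keeps its range, so $W$ takes values in $K$. As
$|\pa_xa_i(V)|\le2AL$, Lemmas \ref{lem:comp} and \ref{lem:transport} give
$W\in\ZT^3$, $|\pa_xW|\le e^{1/2}L\le2L$, and
\[
 \|\pa_xW(t)\|_{H^{k-1}}\le
 C\Big(\|W_0'\|_{H^{k-1}}+\int_0^t\|\pa_xV\|_{H^{k-1}}\,d\tau\Big),
\]
with $C\ge1$ independent of $\mu$. The choice $\mu=C$ yields $W\in\mathcal S$.

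If $\bar V\in\mathcal S$ produces $\bar W$, then
\[
 \big(\pa_t+a_i(V)\pa_x\big)(W_i-\bar W_i)
 =\big(a_i(\bar V)-a_i(V)\big)\pa_x\bar W_i.
\]
Integration along characteristics gives
$\sup|W-\bar W|\le2ALT\sup|V-\bar V|$, and $2ALT=\frac12$. So $V\mapsto W$ has a
fixed point. For two solutions, the same identity with $V=W$ and $\bar V=\bar W$
gives uniqueness by Gr\"onwall's inequality.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

\subsection{The gradient bound}
Fix a product $K$ of compact intervals that contains the range of $W_0$. Every
solution of \eqref{eq:diag} stays in $K$. The next estimate is the main step of
the paper.

\begin{proposition}\label{prop:bound}
Assume \textup{(A1)--(A3)}, $\rho_0\le\rho_c$ and $u_0'\ge0$. There is a constant
$C_0$, independent of $T$, such that every solution $W\in\ZT^3$ of
\eqref{eq:diag} satisfies
\[
 0\le-\pa_xq=\rho\le r,\qquad|\pa_x\psi|\le\|\psi_0'\|_{L^\infty},\qquad
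 0\le\pa_xu\le e^{C_0t}\|u_0'\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
Differentiating $u(t,X)=u_0$ and $\psi(t,Y)=\psi_0$, and recalling
\eqref{eq:mass}, we have
\begin{equation}\label{eq:lagr}
 \pa_xu(t,X)=\frac{u_0'}{\pa_xX},\qquad
 \pa_x\psi(t,Y)=\frac{\psi_0'}{\pa_xY},\qquad
 \rho(t,Y)=\frac{\rho_0}{\pa_xY}.
\end{equation}
The first formula gives $\pa_xu\ge0$. Hence $\pa_xY\ge1$ by \eqref{eq:jac}, and
the other two formulas give the bounds on $\pa_x\psi$ and $\rho$. Now
\eqref{eq:lambdau} applies, so $\lambda_u\pa_xu\ge0$ and
\[
 \pa_x\big(\lambda(W)\big)=\lambda_u\pa_xu+\lambda_\psi\pa_x\psi-\lambda_q\rho
 \ge-\|\psi_0'\|_{L^\infty}\max_K|\lambda_\psi|-\max_K|\lambda_q|=:-C_0.
\]
By \eqref{eq:jac} again, $\pa_xX\ge e^{-C_0t}$. The first formula in
\eqref{eq:lagr} gives the upper bound on $\pa_xu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $[0,T_*)$ be the maximal interval of existence for \eqref{eq:diag}. If
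$T_*<\infty$, then Proposition \ref{prop:bound} gives $|\pa_xW|\le L$ on
$[0,T_*)$ for some $L$. Applying Proposition \ref{prop:local} at a time later
than $T_*-T(K,L)$ continues the solution past $T_*$, a contradiction. So $W$ is
global, and Proposition \ref{prop:equiv} yields a unique global smooth solution
of \eqref{eq:main}.

Condition (A1) follows from \eqref{eq:mass}, and (A2) from $0\le\rho\le r$ and
$u(t,X)=u_0$. Since $\rho,u,q\in\ZT$ for every $T$ and $\rho=-\pa_xq$, we have
(A3) and \eqref{eq:reg}. By \eqref{eq:lagr}, the signs of $\pa_x\psi$ and $\rho$
are constant along vehicle paths. This preserves (A4) and the vacuum condition
in (A5). Lastly, $g(t,Y)=g_0$ implies $(\pa_xg/\rho)(t,Y)=g_0'/\rho_0$. Using
this for $g=\psi$ and then for $g=F$, we see that $F=\pa_x\psi/\rho$ and
$G=\pa_xF/\rho$ satisfy $F(t,Y)=F_0$ and $G(t,Y)=G_0$. So (A5) persists.
\end{proof}

\subsection{The thresholds $\sigma$ and $\eta$}
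On $[0,r]$, define
\[
 \sigma(\rho)=-\frac{f(\rho)}{U'(\rho)}.
\]
Differentiating the last line of \eqref{eq:main}, with $\pa_x\rhob=-\rho$, gives
\begin{equation}\label{eq:ux}
 \pa_xu=\pa_x\psi+|U'(\rho)|\,e^{-\rhob}\big(\sigma(\rho)-\pa_x\rho\big).
\end{equation}
We have $\sigma(0)=0$ and $\sigma'(0)=\beta$. From $f'=U+\rho U'$ and
$f''=2U'+\rho U''$ we also get
\begin{equation}\label{eq:sigma}
 \mathcal F(\rho,\sigma)=\frac{f''U}{(U')^2}-\frac{2f'+U}{U'}+\rho
 =\frac{fU''}{(U')^2}-\frac{f'}{U'}=\sigma'.
\end{equation}
Thus $\sigma$ solves the problem that defines the first-order threshold in
\cite{HT1}. All we need to know about $\eta$ is that it exists and lies below
$\sigma$.

\begin{proposition}\label{prop:eta}
For any constant $C_\eta\ge0$, problem \eqref{eq:eta} determines a unique
function $\eta:[0,r]\to[-\infty,\infty)$, and $\eta\le\sigma$.
\end{proposition}

\begin{proof}
Put $\eta=\rho y$. The initial conditions say that $y$ is continuous at $0$ with
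$y(0)=\beta$. The equation becomes $(\rho^2y)'=\rho H(\rho,y)$, that is,
\begin{equation}\label{eq:fixed}
 y(\rho)=\int_0^1sH\big(s\rho,y(s\rho)\big)\,ds,
\end{equation}
where
\[
 H(\rho,y)=\min\Big\{\frac{f''(\rho)y^2+2f'(\rho)y-C_\eta\rho}{U(\rho)}+2y+\rho,
 \ 4y\Big\}.
\]
At $\rho=0$ the first entry equals $2\beta-2(y-\beta)^2/\beta$. It is therefore
the smaller entry near $(0,\beta)$, and $H(0,\beta)=2\beta$,
$\pa_yH(0,\beta)=0$. Choose $\delta>0$ such that, for all small $\eps>0$,
\[
 |\pa_yH(\rho,y)|\le1\quad\text{and}\quad|H(\rho,\beta)-2\beta|\le\delta
 \qquad\text{for }0\le\rho\le\eps,\ |y-\beta|\le\delta.
\]
Since $\int_0^1s\,ds=\frac12$, the right side of \eqref{eq:fixed} is a
$\frac12$-contraction of the set
$\{y\in C([0,\eps]):y(0)=\beta,\ |y-\beta|\le\delta\}$ into itself. Any solution
belongs to this set when $\eps$ is small. This proves existence and uniqueness
near $0$. On $(0,r)\times\R$ the right side of \eqref{eq:eta} is locally
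Lipschitz, so $\eta$ continues uniquely to a maximal interval
$[0,\rho_*)\subset[0,r)$.

By \eqref{eq:eta} and \eqref{eq:sigma}, the difference $z=\eta-\sigma$ satisfies
\[
 z'\le\mathcal F(\rho,\eta)-\mathcal F(\rho,\sigma)=bz,\qquad
 b=\frac{f''\cdot(\eta+\sigma)+2\rho f'+f}{\rho f}.
\]
As $\rho\to0$ we have $\rho b\to2\beta f''(0)+3=-1$, so $b<0$ near $0$. (The same
sign is used to prove uniqueness of $\sigma$ in \cite[Theorem 3.1]{HT1}.) In the
inequality
\[
 z(\rho)\le z(\eps)\exp\int_\eps^\rho b,\qquad0<\eps<\rho<\rho_*,
\]
the exponential thus stays bounded as $\eps\to0$, while $z(\eps)\to0$. Hence
$\eta\le\sigma$ on $[0,\rho_*)$. If $\rho_*<r$, maximality now forces
$\eta\to-\infty$ at $\rho_*$. The conventions after \eqref{eq:eta} therefore
define $\eta$ on all of $[0,r]$, and $\eta\le\sigma$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:eta} provides $\eta$, and shows that \eqref{eq:sub} implies
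$\rho_0'\le\sigma(\rho_0)$. By (A4) and \eqref{eq:ux} at $t=0$, we get
$u_0'\ge0$. Now apply Theorem \ref{thm:mono}.
\end{proof}

\subsection{Sharpness}
The converse follows from an integrating factor in the manner of Lax \cite{Lax}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:ux} and (A4), $\rho_0'(x_0)>\sigma(\rho_0(x_0))\ge0$. So $x_0$ is not
an extremum of $\rho_0$, and $0<\rho_0(x_0)<r$. Suppose that a global smooth
solution exists, and let a dot denote differentiation along $X(t,x_0)$. The
formulas \eqref{eq:lagr} hold for every smooth solution, so $\pa_x\psi\ge0$. The
continuity equation and \eqref{eq:ux} give
$\dot\rho=-\rho\big(\pa_x\psi+f(\rho)e^{-\rhob}\big)$. Hence
$0<\rho\le\rho_0(x_0)$ along the path. It follows that $\lambda_u=f''/U'$ has a
positive lower bound there, and that $c:=u-\lambda=-\rho U'(\rho)e^{-\rhob}$ is
positive and bounded.

Let $J=\pa_xX(t,x_0)$ and $\theta=\lambda_\psi\pa_x\psi+\lambda_q\pa_xq$. Since
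$\dot u=0$, $\dot\psi=-c\,\pa_x\psi$ and $\dot q=-c\,\pa_xq$, we have
$\dot c=\theta c$. By \eqref{eq:jac} and \eqref{eq:lagr},
$\dot J=\lambda_uu_0'(x_0)+\theta J$. Therefore
\[
 \frac{d}{dt}\frac Jc=\frac{\lambda_u}{c}\,u_0'(x_0)\le-\kappa
\]
for a constant $\kappa>0$. This contradicts $J>0$ for large $t$.
\end{proof}

\appendix

\section{Energy estimates}

The two lemmas below are standard in form and do not involve the traffic model.
We prove them because our functions need not decay and our nonlinearities have
limited smoothness. We quote the Kato--Ponce inequality \cite{KP} in its
homogeneous version \cite[Theorem 1.2 and Remark 1.5]{Li}: for $s>1$ and Schwartz
functions $b,h$,
\begin{equation}\label{eq:KP}
 \|\Lambda^s(bh)-b\Lambda^sh\|_{L^2}\le C(s)\big(
 \|b'\|_{L^\infty}\|\Lambda^{s-1}h\|_{L^2}+\|\Lambda^sb\|_{L^2}\|h\|_{L^\infty}\big).
\end{equation}

To apply it, we approximate a bounded Lipschitz function $g$ with $g'\in H^s$,
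$s>0$, by $g^\eps=\varphi_\eps*(\chi(\eps\,\cdot)g)\in C_c^\infty$. Here
$\varphi_\eps$ is a standard mollifier and $\chi$ is a standard cutoff, equal to
$1$ near $0$. Then $g^\eps\to g$ boundedly and locally uniformly, and
\begin{equation}\label{eq:approx}
 \|(g^\eps)'\|_{L^\infty}\le\|g'\|_{L^\infty}+C\eps\|g\|_{L^\infty},\qquad
 (g^\eps)'\to g'\ \text{ in }H^s,
\end{equation}
with $\|(g^\eps)'\|_{H^s}\le C(\|g\|_{L^\infty}+\|g'\|_{H^s})$ for $\eps\le1$.
Indeed, the extra term $\eps\chi'(\eps\,\cdot)g$ is $O(\sqrt\eps)$ in $H^s$. To
see this, split $g$ into $\varphi_1*g$, which is bounded with all its
derivatives, and $g-\varphi_1*g\in H^s$.

\begin{lemma}[Composition]\label{lem:comp}
Let $\phi\in C^n(\R^N)$, and let $W\in Z^N$ satisfy $|W|,|W'|\le L$. Then
\[
 \|\phi(W)'\|_{H^{k-1}}\le C(k,\phi,L)\|W'\|_{H^{k-1}}.
\]
If $\phi\in C^{n+1}(\R^N)$, then $W\mapsto\phi(W)$ is continuous from $Z^N$ to
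$Z$.
\end{lemma}

\begin{proof}
We show by induction on $\lceil s\rceil$ that
$\|\phi(W)'\|_{H^s}\le C\|W'\|_{H^s}$ for $0<s\le k-1$ and
$\phi\in C^{\lceil s\rceil+1}$. We have $\phi(W)'=b\cdot W'$, where
$b=\nabla\phi(W)$ satisfies $\|b\|_{W^{1,\infty}}\le C(\phi,L)$. Multiplication
by $b$ is bounded on $L^2$ and on $H^1$, so interpolation settles the case
$s\le1$. For $s>1$, the induction hypothesis gives
$\|b'\|_{H^{s-1}}\le C\|W'\|_{H^{s-1}}$. By \eqref{eq:KP} and \eqref{eq:approx},
\[
 \|b\cdot W'\|_{H^s}\le C\big(\|b\|_{W^{1,\infty}}\|W'\|_{H^s}
 +\|b'\|_{H^{s-1}}\|W'\|_{L^\infty}\big)\le C\|W'\|_{H^s}.
\]

Taking $\phi(y_1,y_2)=y_1y_2$ shows that multiplication is a bounded bilinear map
on $Z$. If $\phi\in C^{n+1}$, the estimate applies to $\nabla\phi$. Continuity
then follows from
$\phi(W)-\phi(V)=(W-V)\cdot\int_0^1\nabla\phi(V+\tau(W-V))\,d\tau$.
\end{proof}

\begin{lemma}[Linear transport]\label{lem:transport}
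Let $v$ be continuous on $[0,T]\times\R$, with $\sup_t\|v(t)\|_Z<\infty$ and
$|\pa_xv|\le B$. For $g_0\in Z$, the solution of $\pa_tg+v\pa_xg=0$ with data
$g_0$ belongs to $\ZT$. It satisfies $|\pa_xg|\le e^{Bt}\|g_0'\|_{L^\infty}$ and,
with $C=C(k)$,
\begin{equation}\label{eq:transport}
 \|\pa_xg(t)\|_{H^{k-1}}\le e^{CBt}\Big(\|g_0'\|_{H^{k-1}}
 +C\|g_0'\|_{L^\infty}\int_0^t\|\pa_xv\|_{H^{k-1}}\,d\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
As $v$ is continuous and $v(t)$ is bounded in $C^{1,\alpha}$, the derivative
$\pa_xv$ is jointly continuous. The solution is given by $g(t,\Phi)=g_0$, where
$\Phi$ is the flow of $v$. So $g$ is $C^1$, and \eqref{eq:jac} gives the
pointwise bound.

Let $E(t)=\|\pa_xg(t)\|_{H^{k-1}}$. Suppose first that $g_0$ and $v$ are smooth
and compactly supported in $x$. Integration by parts gives
\[
 \frac{d}{dt}E^2=\int\pa_xv\,\big(|\Lambda^kg|^2-|\pa_xg|^2\big)\,dx
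 -2\int\Lambda^kg\,\big(\Lambda^k(v\pa_xg)-v\Lambda^k\pa_xg\big)\,dx.
\]
By \eqref{eq:KP}, this is at most
$CE\big(BE+e^{Bt}\|g_0'\|_{L^\infty}\|\pa_xv\|_{H^{k-1}}\big)$, and Gr\"onwall's
inequality yields \eqref{eq:transport}. In general, apply this to $g_0^\eps$ and
$v^\eps$. The flows and their inverses converge locally uniformly, and so do the
solutions. Then \eqref{eq:transport} passes to the limit, by weak lower
semicontinuity on the left, and by \eqref{eq:approx} and dominated convergence on
the right.

Since $\pa_tg$ is bounded, $g\in C([0,T];L^\infty)$. Together with
\eqref{eq:transport}, this makes $\pa_xg$ weakly continuous in $H^{k-1}$.
Applying \eqref{eq:transport} forward and backward from any time $t_0$ gives
$\limsup_{t\to t_0}E(t)\le E(t_0)$. As $H^{k-1}$ is a Hilbert space, the
continuity is strong.
\end{proof}

\end{document}
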